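# Opening all gaps at once: prescribed spectral gaps for strictly ergodic Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avila, Bochi and Damanik proved that, over a strictly ergodic system with a non-periodic finite-dimensional factor, any one collapsed gap can be opened along a continuous path of sampling functions. They asked whether all gaps can be opened along a single path. We prove that they can, over every infinite strictly ergodic system. More generally, any prescribed set of collapsed gaps can be opened while all the others stay collapsed. Every subset of the label set is therefore the exact set of open gaps of some operator. We also compute the distance to, and the connected components of, the set of sampling functions with prescribed open gaps.

## 1. Introduction

Throughout, $X$ is an infinite compact metric space and $f:X\to X$ is a strictly ergodic (minimal and uniquely ergodic) homeomorphism with invariant probability measure $\mu$. Let $C=C(X,\mathbb R)$, with the sup norm. Fix a positive function $p\in C$. For $v\in C$ and $x\in X$ consider the operator
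$$(H_{v,x}u)_n=p(f^nx)u_{n+1}+p(f^{n-1}x)u_{n-1}+v(f^nx)u_n$$
on $\ell^2(\mathbb Z)$. The Schrödinger case is $p\equiv1$. We never perturb $p$.

Let $\Sigma_v$ be the spectrum, which does not depend on $x$, and let $N_v$ be the integrated density of states. A *gap* is a bounded component of $\mathbb R\setminus\Sigma_v$. Its *label* is the value of $N_v$ on it.

Consider the group of pairs of continuous maps $\psi:X\to\mathbb R/\mathbb Z$ and $\phi:X\to\mathbb R$ with $\psi\circ f-\psi=\phi \bmod 1$. Let $\mathcal H$ be its quotient by the pairs $(h\bmod 1,\ h\circ f-h)$, $h\in C$. Put
$$\tau[\psi,\phi]=\int\phi\,d\mu,\qquad \mathcal L=\tau(\mathcal H)\cap(0,1).$$
Thus $\tau$ is the Schwartzman homomorphism. Write $\Lambda(v)$ for the set of labels of the gaps of $\Sigma_v$. The Gap Labelling Theorem says that $\Lambda(v)\subset\mathcal L$. Labels in $\mathcal L\setminus\Lambda(v)$ are said to correspond to *collapsed gaps*.

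### Previous results

Avila, Bochi and Damanik [ABD, Theorem 1] treated the case where $p\equiv1$ and $f$ has a non-periodic finite-dimensional factor. They proved that for each $v$ and each **single** $\ell\in\mathcal L$ there is a continuous path with $v_0=v$ and $\ell\in\Lambda(v_t)$ for $t>0$. It follows that $\Lambda(v)=\mathcal L$ for generic $v$. Damanik and Li [DL] extended both statements to Jacobi and CMV matrices under the same hypothesis on $f$.

Bochi and Navas [BN] removed the hypotheses on the base from one step of [ABD], the perturbation to a cocycle of rotations. Zhang [Z] proved a nonlinear analogue of the genericity statement. In the opposite direction, Avila and Damanik [AD] showed, for any non-atomic ergodic measure, that sampling functions with only finitely many gaps are dense.

Remark 1.1 of [ABD] asks whether every $v$ is the starting point of a path with $\Lambda(v_t)=\mathcal L$ for all $t>0$. Solutions of dry Ten Martini problems [AYZ, BBL] give such paths from $v=0$ for particular systems. To my knowledge the general question has remained open.

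### The new result

**Theorem A.** *Let $\Lambda$ be any subset of $\mathcal L$, let $C(\Lambda)=\{w\in C:\Lambda(w)=\Lambda\}$, and let $v\in C$.*

1. *There is a continuous path $(v_t)_{0\le t\le1}$ with $v_0=v$ and $\Lambda(v_t)=\Lambda$ for every $t>0$ if and only if $\Lambda(v)\subset\Lambda$. In particular, every $v$ is the starting point of a path along which **all** gaps are open for every $t>0$.*
2. *The set $C(\Lambda)$ is nonempty. The distance from $v$ to $C(\Lambda)$ is half the length of the longest gap of $\Sigma_v$ whose label is not in $\Lambda$, and is $0$ if there is no such gap.*
3. *The connected components of $C(\Lambda)$ are path connected and locally path connected. They correspond bijectively to the sections of $\tau$ over $\Lambda$. So, for $\Lambda\ne\varnothing$, the set $C(\Lambda)$ is connected if and only if $\tau$ is injective.*

Part 1 answers the question of [ABD]. It contains Theorem 1 of [ABD] and the Jacobi gap-opening theorem of [DL], and it needs no finite-dimensional factor. The proof does not use those theorems.

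Unique ergodicity cannot be dropped: [ABD, Appendix B] gives minimal systems with dense label set for which an open and dense set of $v$ has non-Cantor spectrum. Nor can $X$ be finite. For $X=\mathbb Z/3$ and $p\equiv 1$, a collapsed gap means that a monodromy matrix is $\pm I$. This forces $v$ to be constant, so no $v$ has exactly one open gap.

For minimal torus translations $\tau$ is injective. It is not injective for the skew product used in [ABD, Proposition A.3]. For that system, part 3 shows that $C(\mathcal L)$ has continuum many components. A path in $C(\mathcal L)$ must preserve one discrete invariant for every label, and this is the main difficulty.

**Plan of the proof.** Running slowly through a path of potentials along the orbits of $f$ produces approximately the union of their spectra. This lets us close gaps (§3). An explicit formula for almost invariant graphs lets us open one gap (§4). We then find a short path of potentials that keeps this gap open, while no energy stays in an unwanted gap along the whole path (§§5–6). Running slowly through that path opens the desired gap and leaves only much smaller unwanted gaps. We close those, and iterate.

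## 2. Preliminaries and a refined theorem

Open balls are denoted $B(z,r)$. All paths are continuous. The letter $I$ denotes an arbitrary interval of $\mathbb R$, and a *tolerance* is a continuous function $I\to(0,\infty)$.

### 2.1. Standard facts

Let $\theta\in\mathbb R/\mathbb Z$ represent the line spanned by $(\cos\pi\theta,-\sin\pi\theta)$. Let $\mathcal G$ be the group of all lifts to $\mathbb R$ of the circle maps induced by $\mathrm{SL}(2,\mathbb R)$. This is the universal cover of $\mathrm{PSL}(2,\mathbb R)$, and the uniform distance $d$ induces its usual topology.

A *cocycle* is a continuous map $x\mapsto F_x$ from $X$ to $\mathcal G$. We use the uniform distance $d$ on cocycles too, and write $F^n_x=F_{f^{n-1}x}\circ\dots\circ F_x$. The cocycles *conjugate* to $F$ are those of the form $Z_{fx}\circ F_x\circ Z_x^{-1}$, with $Z:X\to\mathcal G$ continuous. The underlying matrices are defined up to sign, so uniform hyperbolicity and the Lyapunov exponent $L(F)$ make sense.

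The transfer matrix
$$A^{v,E}(x)=\frac1{p(x)}\begin{pmatrix}E-v(x)&-1\\ p(x)^2&0\end{pmatrix}$$
sends the vertical line to the horizontal line. Let $F^{v,E}$ be its lift with $F_x^{v,E}(1/2)=1$.

We use the following classical facts. See [H, J, DS, Y], the summary in [ABD, §§1.4–1.5], and, for general $p$, [DFZ, DL].

**(F1)** $N_v$ is continuous and nondecreasing, has range $[0,1]$, and is locally constant exactly off $\Sigma_v$. The map $v\mapsto\Sigma_v$ is 1-Lipschitz for the Hausdorff distance.

**(F2)** $E\notin\Sigma_v$ if and only if $F^{v,E}$ is uniformly hyperbolic, meaning that the norms of its iterates grow exponentially, uniformly in $x$. A uniformly hyperbolic cocycle has continuous, everywhere distinct, invariant stable and unstable directions. They depend continuously on the cocycle.

**(F3)** For every cocycle, $(F_x^n(\theta)-\theta)/n$ converges uniformly in $(x,\theta)$ to a constant $\rho(F)$, which is monotone in $F$. With our orientation, $\rho(F^{v,E})=N_v(E)$.

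In particular $N_{v-c}(E)=N_v(E+c)$ for constants $c$, and $w\le v$ implies $N_w\ge N_v$. Hence
$$N_v(E-\|w-v\|)\le N_w(E)\le N_v(E+\|w-v\|).\tag{1}$$
So $N_v(E)$ is jointly continuous. For $0<\ell<1$, the endpoints of the compact interval $N_v^{-1}(\ell)$ are 1-Lipschitz functions of $v$. We denote its midpoint by $m_\ell(v)$.

An *invariant graph* of $F$ is a function $h\in C$ with $F_x(h(x))=h(fx)$. Its *exponent* is $\lambda=\int\log F_x'(h(x))\,d\mu$. Conjugacies carry invariant graphs to invariant graphs with the same exponent.

**(F4)** $L$ is upper semicontinuous and invariant under conjugacy. If $F$ has an invariant graph with exponent $\lambda$, then $L(F)=|\lambda|/2$. If $\lambda\ne0$, then $F$ is uniformly hyperbolic, and the graph lifts the unstable direction if $\lambda<0$ and the stable direction if $\lambda>0$.

For the assertions about $\lambda$, recall that the projective derivative of $A$ at a unit vector $z$ is $|Az|^{-2}$. By unique ergodicity, vectors along the graph therefore grow uniformly at exponential rate $-\lambda/2$.

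### 2.2. The class of a gap

Two sufficiently close pairs $(\psi,\phi)$ define the same element of $\mathcal H$. Indeed, the first component of their difference lifts to a small $h\in C$. The second component then differs from $h\circ f-h$ by a small integer-valued function, which must vanish. By separability, $\mathcal H$ is countable.

For $E\notin\Sigma_v$, let $\psi^u$ be the unstable direction of $F^{v,E}$. Let $\phi^u(x)=F_x^{v,E}(\theta)-\theta$, where $\theta$ is any lift of $\psi^u(x)$. Define
$$k(v,E)=[\psi^u,\phi^u]\in\mathcal H .$$
By (F2), $k$ is locally constant. By (F3), $\tau(k(v,E))=N_v(E)$. Each gap thus has a *class* in $\mathcal K:=\tau^{-1}((0,1))$. Let $\Gamma(v)\subset\mathcal K$ be the set of classes of the gaps of $\Sigma_v$. Then $\tau$ maps $\Gamma(v)$ bijectively onto $\Lambda(v)$.

Following the segment from $v$ to $w$, we see that
$$\|w-v\|<\operatorname{dist}(E,\Sigma_v)\quad\Longrightarrow\quad E\notin\Sigma_w\ \text{ and }\ k(w,E)=k(v,E).\tag{2}$$

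Given $S\subset\mathcal K$, call $E$ *unwanted* for $v$ if $E$ lies in a gap of $\Sigma_v$ whose class is not in $S$. Put
$$D_S(v)=\sup\{\operatorname{dist}(E,\Sigma_v):E\text{ is unwanted for }v\},\qquad\sup\varnothing=0 .$$
This is half the length of the longest unwanted gap. It vanishes exactly when $\Gamma(v)\subset S$. By (F1) and (2), $D_S$ is 1-Lipschitz.

**Theorem B.** *Let $S\subset\mathcal K$ be a set on which $\tau$ is injective. For every path $\gamma:I\to C$ and every tolerance $\varepsilon$, there is a path $\gamma':I\to C$ such that, for all $t\in I$,*
$$\Gamma(\gamma'(t))=S\qquad\text{and}\qquad\|\gamma'(t)-\gamma(t)\|<D_S(\gamma(t))+\varepsilon(t).$$

*Proof of Theorem A from Theorem B.* Choose a set $S$ that $\tau$ maps bijectively onto $\Lambda$ and that contains $\Gamma(v)\cap\tau^{-1}(\Lambda)$. Then $D_S(v)$ is the number in part 2. Apply Theorem B with $I=(0,1]$, $\gamma\equiv v$ and $\varepsilon(t)=t$. This gives the path in part 1, nonemptiness, and the upper bound in part 2. The necessity in part 1 and the lower bound in part 2 follow from (2).

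The set $C(\Lambda)$ is the disjoint union of the sets $C_S=\{w:\Gamma(w)=S\}$, where $S$ runs over the images of the sections of $\tau$ over $\Lambda$. Each $C_S$ is nonempty by Theorem B and relatively open by (2).

Let $v_0\ne v_1$ lie in $C_S$. Apply Theorem B on $(0,1)$ to $\gamma(t)=(1-t)v_0+tv_1$ and $\varepsilon(t)=t(1-t)\|v_1-v_0\|$. Since $D_S(\gamma(t))\le\min(t,1-t)\|v_1-v_0\|$, we obtain a path from $v_0$ to $v_1$ in $C_S\cap B(v_0,2\|v_1-v_0\|)$. This proves part 3. ∎

### 2.3. Pushing paths into a set

Let $O$ be a subset of a metric space. Call a point $z$ *tame for $O$* if $z\in\overline O$ and, for every $\varepsilon>0$, there is $\delta>0$ such that any two points of $O\cap B(z,\delta)$ are joined by a path in $O\cap B(z,\varepsilon)$.

**Lemma 1.** *Suppose that every point of a path $\gamma$ on $I$ is tame for $O$, and let $\varepsilon$ be a tolerance. Then there is a path $\gamma':I\to O$ with $\operatorname{dist}(\gamma'(t),\gamma(t))<\varepsilon(t)$. It may be chosen to agree with $\gamma$ at any endpoint of $I$ at which $\gamma$ lies in $O$.*

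*Proof.* For each $t$, choose an open ball $B_t$ centred at $\gamma(t)$, of radius less than $\varepsilon(t)/4$, such that points of $O\cap B_t$ can be joined in $O\cap B(\gamma(t),\varepsilon(t)/4)$. Choose a neighbourhood $J_t$ of $t$ on which $\gamma\in B_t$ and $\varepsilon>\varepsilon(t)/2$.

Take a locally finite subdivision of $I$ into compact intervals, each contained in some $J_t$, and attach the ball $B_t$ to that interval. At a subdivision point $s$, the point $\gamma(s)$ lies in $\overline O$ and in the balls attached to the adjacent intervals. Choose $\gamma'(s)\in O$ in those balls, taking $\gamma'(s)=\gamma(s)$ if $\gamma(s)\in O$. Join consecutive chosen points using the defining property of $B_t$. On the corresponding interval the error is less than $\varepsilon(t)/2<\varepsilon$. ∎

## 3. Closing gaps

In this section $S\subset\mathcal K$ is arbitrary. Fix once and for all a point $x_0\in X$, and define
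$$\operatorname{ev}:C\to\mathbb R^{32},\qquad \operatorname{ev}(v)=(v(f^nx_0))_{n=1}^{32}.$$
The number 32 comes from a dimension count in §5.

We need a continuous family $(s_r)_{r>0}$ of continuous functions $X\to[0,1]$ such that
$$\|s_r\circ f-s_r\|\le r,\qquad\operatorname{ev}(s_r)=0,\qquad\max s_r=1 .$$
An infinite minimal system is uncountable, so there is a point $x_1$ outside the orbit of $x_0$. For an integer $m\ge1$, take a continuous $g:X\to[0,1]$ with $g(f^nx_0)=0$ for $1\le n\le32+m$ and $g(f^nx_1)=1$ for $0\le n<m$. Put $s^{(m)}=\frac1m\sum_{j=0}^{m-1}g\circ f^j$. Interpolate linearly between consecutive integers $m$, and set $s_r=s^{(1+1/r)}$.

Let $\mathcal P=C([0,1],C)$, with the sup norm. For $V\in\mathcal P$, let $\Sigma_V$ be the compact set $\bigcup_\sigma\Sigma_{V(\sigma)}$. Call $V$ *clearing* if no energy is unwanted for all the $V(\sigma)$ simultaneously.

**Lemma 2.** *Let $t\mapsto V_t$ be a path $I\to\mathcal P$, and let $\eta$ be a tolerance. There is a path $\gamma:I\to C$ such that, for every $t$:*

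* **(a)** *$\operatorname{ev}(\gamma(t))=\operatorname{ev}(V_t(0))$, and $\|\gamma(t)-w\|\le\max_\sigma\|V_t(\sigma)-w\|$ for every $w\in C$;*
* **(b)** *the Hausdorff distance between $\Sigma_{\gamma(t)}$ and $\Sigma_{V_t}$ is at most $\eta(t)$;*
* **(c)** *if $\operatorname{dist}(E,\Sigma_{V_t})>\eta(t)$, then $k(\gamma(t),E)=k(V_t(\sigma),E)$ for all $\sigma$;*
* **(d)** *if $V_t$ is clearing, then $D_S(\gamma(t))\le2\eta(t)$.*

*Proof.* For $V\in\mathcal P$ and continuous $s:X\to[0,1]$, define $V[s]\in C$ by
$$V[s](x)=V(s(x))(x).$$
Fix $V$ and a number $\eta>0$. We claim that there is $r>0$ such that, whenever $\|s\circ f-s\|\le r$:

* (i) $\Sigma_{V[s]}\subset\Sigma_V+[-\eta,\eta]$;
* (ii) if $s$ takes the values $0$ and $1$, then $\Sigma_V\subset\Sigma_{V[s]}+[-\eta,\eta]$.

For (i) we use the standard localization of approximate eigenvectors. Let $g_j$ be $m^{-1/2}$ times the indicator function of $[j+1,j+m]$. For any $H=H_{w,x}$ and any $u\in\ell^2(\mathbb Z)$,
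$$\sum_j\|g_ju\|^2=\|u\|^2,\qquad\sum_j\|[H,g_j]u\|^2\le\frac{8\|p\|^2}{m}\|u\|^2 .$$
Fix $m$ with $\|p\|\sqrt{8/m}<\eta/4$. If $E\in\Sigma_w$, take a unit vector $u$ with $\|(H-E)u\|<\eta/4$. Then some $j$ satisfies $\|(H-E)g_ju\|<\frac\eta2\|g_ju\|$.

Apply this to $w=V[s]$. After shifting $x$, we may assume that $j=0$. For $1\le n\le m$ we have $|s(f^nx)-s(x)|\le mr$. So, for small $r$, the potentials of $H_{V[s],x}$ and $H_{V(s(x)),x}$ differ by less than $\eta/2$ on these sites. This proves (i).

For (ii), consider the compact set of triples $(\sigma,y,E)$ with $y\in X$ and $E\in\Sigma_{V(\sigma)}$. For each triple there is a finitely supported unit vector $u$ with $\|(H_{V(\sigma),y}-E)u\|<\eta/2$. This condition is open in the triple, so all supports may be taken in a fixed interval $[-R,R]$.

Along a dense orbit, $s$ moves in steps of size at most $r$ and comes arbitrarily close to both $0$ and $1$. Hence for each $\sigma$ there is $y$ with $|s(y)-\sigma|\le r$. Then $|s(f^ny)-\sigma|\le(R+1)r$ for $|n|\le R$. For small $r$ it follows that $\|(H_{V[s],y}-E)u\|<\eta$. This proves (ii).

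Replacing $V$ by $V'$ moves both $\Sigma_V$ and $\Sigma_{V[s]}$ by at most $\|V-V'\|$. So an $r$ that works for $(V_{t_0},\eta(t_0)/4)$ works for $(V_t,\eta(t))$ when $t$ is near $t_0$. Smaller values of $r$ also work. A partition of unity therefore gives a continuous positive function $r(t)$ that works for every $t$. Put $\gamma(t)=V_t[s_{r(t)}]$.

Properties (a) and (b) are now immediate. For (c), apply (i) to the functions $\beta s_{r(t)}$, $0\le\beta\le1$. They give a path from $V_t(0)$ to $\gamma(t)$ along which $E$ stays outside the spectrum. The same holds along $V_t$ itself, and $k$ is locally constant.

For (d), suppose that $E$ is unwanted for $\gamma(t)$ and $\operatorname{dist}(E,\Sigma_{\gamma(t)})>2\eta(t)$. By (b) and (c), $E$ is unwanted for every $V_t(\sigma)$. So $V_t$ is not clearing. ∎

The next statement is a selective, parametric gap-filling result, in the spirit of the density theorem of [AD].

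**Proposition 3.** *For every path $\gamma:I\to C$ and tolerance $\varepsilon$, there is a path $\gamma'$ with*
$$D_S(\gamma'(t))=0,\qquad\|\gamma'(t)-\gamma(t)\|<D_S(\gamma(t))+\varepsilon(t),$$
*and such that $\operatorname{ev}(\gamma'(t)-\gamma(t))$ is a multiple of $\mathbf 1=(1,\dots,1)$.*

*Proof.* Put $\gamma_0=\gamma$. Given $\gamma_j$, let
$$V_t(\sigma)=\gamma_j(t)+(2\sigma-1)D_S(\gamma_j(t)).$$
An energy that is unwanted for $V_t(1/2)=\gamma_j(t)$ is within $D_S(\gamma_j(t))$ of $\Sigma_{\gamma_j(t)}$. It therefore belongs to some $\Sigma_{V_t(\sigma)}$. Thus $V_t$ is clearing.

Lemma 2 with $\eta=2^{-j-3}\varepsilon$ gives a path $\gamma_{j+1}$ such that, pointwise in $t$,
$$\|\gamma_{j+1}-\gamma_j\|\le D_S(\gamma_j),\qquad D_S(\gamma_{j+1})\le2^{-j-2}\varepsilon,\qquad\operatorname{ev}(\gamma_{j+1}-\gamma_j)\in\mathbb R\mathbf 1 .$$
The paths $\gamma_j$ converge locally uniformly, and their limit has the required properties. ∎

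## 4. Opening one gap with a prescribed class

Fix $\kappa=[\psi,\phi]\in\mathcal K$, put $\ell=\tau(\kappa)$, and define the open set
$$O_\kappa=\{w\in C:\ 0\notin\Sigma_w,\ k(w,0)=\kappa\}.$$
Note that $N_w(0)=\ell$ for every $w\in\overline{O_\kappa}$. The goal of this section is the following.

**Proposition 4.** *If $v\not\equiv0$ and $N_v^{-1}(\ell)=\{0\}$, then $v$ is tame for $O_\kappa$.*

The *twist* of a cocycle $F$ is
$$\theta\mapsto F_x(\theta+\psi(x))-\psi(x)-\phi(x),$$
where the same real lift of $\psi(x)$ is used in both places. The result does not depend on that lift. Twisting is an isometric bijection of the space of cocycles, and it takes conjugate cocycles to conjugate cocycles. On the circle it is a change of coordinates by rotations, so it preserves $L$ and uniform hyperbolicity. It lowers $\rho$ by $\ell$.

Let $G^w$ be the twist of $F^{w,0}$. If $0\notin\Sigma_w$, the pair attached to the unstable direction of $G^w$ is $(\psi^u-\psi,\phi^u-\phi)$. Hence $k(w,0)=\kappa$ exactly when this direction lifts to an invariant graph. If the stable direction lifts to an invariant graph $h$, then the lift of the unstable direction between $h$ and $h+1$ is also invariant. With (F4), this gives
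$$w\in O_\kappa\iff G^w\text{ has an invariant graph with nonzero exponent}.\tag{3}$$
In that case $G^w$ has an invariant graph with negative exponent.

### 4.1. Almost invariant graphs

Call $h\in C$ *$\delta$-invariant* for $F$ if $|F_x(h(x))-h(fx)|\le\delta$ for all $x$. Almost invariant sections are central to [ABD, Z], where they are built using towers. Here they are given by a formula. It is analogous to McShane's formula for Lipschitz extension; compare also the two-sided Mañé lemma of Bousch [B].

**Lemma 5.** *Suppose that $\rho(F-\delta)<0<\rho(F+\delta)$. Then there is a continuous retraction $R_\delta$ of $C$ onto the set of $\delta$-invariant functions for $F$.*

*Proof.* Define continuous maps $T_\pm:C\to C$ by
$$(T_+h)(fx)=F_x(h(x))+\delta,\qquad(T_-h)(x)=F_x^{-1}(h(fx)+\delta).$$
They preserve order and commute with finite minima. A function $h$ is $\delta$-invariant exactly when $h\le T_+h$ and $h\le T_-h$. Direct substitution gives
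$$T_+T_-h\ge h,\qquad T_-T_+h\ge h.\tag{4}$$

The map $T_+$ iterates $F+\delta$ forwards, and $T_-$ iterates $F-\delta$ backwards. By (F3) and the hypothesis, $T_\pm^nh\to+\infty$, uniformly on $X$ and uniformly for $h$ in bounded sets. Hence
$$R_\delta h=\min_{n\ge0}\,\min(T_+^nh,\ T_-^nh)$$
is, on each bounded subset of $C$, a minimum over a fixed finite range of $n$. So $R_\delta$ is a continuous map $C\to C$.

By (4), applying $T_+$ or $T_-$ to any term of this minimum gives a function at least as large as another term. Thus $T_\pm R_\delta h\ge R_\delta h$, and $R_\delta h$ is $\delta$-invariant. If $h$ is already $\delta$-invariant, every term is at least $h$, so $R_\delta h=h$. ∎

### 4.2. Returning to transfer matrices

The next lemma is a version of the Projection Lemma of [ABD]. We need the projection to be a retraction, so we give a proof.

**Lemma 6.** *Let $v\not\equiv0$. There are a neighbourhood $\mathcal W$ of $G^v$ in the space of cocycles and a continuous map $\Pi:\mathcal W\to C$ such that $G^{\Pi(\Phi)}$ is conjugate to $\Phi$ for every $\Phi\in\mathcal W$, and $\Pi(G^w)=w$ for all $w$ near $v$.*

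*Proof.* It suffices to prove this before twisting. For a continuous matrix function $M$ on $X$ and $\alpha\in C$, define a row vector $\xi$ and a function $\Theta(M,\alpha)\in C$ by
$$\xi=(\xi_1,\xi_2)=\Big(1+\alpha,\ \frac{\alpha v}{\|v\|^2}\Big),\qquad\Theta(M,\alpha)(x)=\det\begin{pmatrix}\xi(fx)M(x)\\ p(x)\xi(x)\end{pmatrix}.$$
Then $\Theta$ is a polynomial map of Banach spaces, and $\Theta(A^{w,0},0)=1$ for every $w$. Also
$$\Theta(A^{v,0},\alpha)=(\xi_1\circ f)\,\xi_1-v\,(\xi_1\circ f)\,\xi_2+p^2(\xi_2\circ f)\,\xi_2 .$$
The derivative of this expression at $\alpha=0$ is the operator
$$\alpha\mapsto\alpha\circ f+\chi\alpha,\qquad\text{where }\chi=1-v^2/\|v\|^2 .$$

We have $0\le\chi\le1$, and $\chi<1/2$ on a nonempty open set. By minimality, $\|\prod_{j<n}\chi\circ f^j\|\le1/2$ for some $n$. So the derivative is invertible, by a Neumann series. The implicit function theorem gives, for $M$ near $A^{v,0}$, a unique small solution $\alpha(M)$ of $\Theta(M,\alpha)=1$. It depends continuously on $M$, and $\alpha(A^{w,0})=0$ by uniqueness.

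For $\mathrm{SL}(2,\mathbb R)$-valued $M$ near $A^{v,0}$, use this solution to define
$$Z(fx)=\begin{pmatrix}\xi(fx)M(x)\\ p(x)\xi(x)\end{pmatrix}M(x)^{-1}.$$
Then $\det Z=1$, and the first row of $Z$ is $\xi$. Therefore $Z(fx)M(x)Z(x)^{-1}$ has determinant $1$ and second row $(p(x),0)$. So it equals $A^{w,0}(x)$ for a unique $w\in C$, which depends continuously on $M$. If $M$ is already of the form $A^{w,0}$, then $Z$ is the identity.

A cocycle $\Phi$ near $F^{v,0}$ lifts a unique such $M$. Let $\Pi(\Phi)$ be the resulting $w$, and take the lift of $Z$ near the identity. Then $Z_{fx}\circ\Phi_x\circ Z_x^{-1}$ and $F_x^{w,0}$ are nearby lifts of the same circle map, so they are equal. ∎

### 4.3. Proof of Proposition 4

Write $O=O_\kappa$.

**Step 1. If $u\in\overline O$ has an open gap with label $\ell$, then $u$ is tame for $O$.**

Since $N_u(0)=\ell$, the point $0$ lies in the closure of that gap. Given $\varepsilon>0$, choose $c$ in the gap with $|c|<\varepsilon/2$. Put $\delta=\min(\varepsilon/2,\operatorname{dist}(c,\Sigma_u))$.

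For $w\in O\cap B(u,\delta)$, the energies $0$ and $c$ both lie in the gap of $\Sigma_w$ with label $\ell$. So the segment from $w$ to $w-c$ lies in $O\cap B(u,\varepsilon)$. It ends in the convex set $B(u-c,\delta)$. By (2), $k(\cdot,0)$ is defined and constant on that ball, so the ball also lies in $O\cap B(u,\varepsilon)$. This proves Step 1.

**Step 2. We have $v\in\overline O$.**

Let $v$ be as in the proposition and let $\delta>0$. For small $\eta>0$ we have $G^{v-\eta}\le G^v+\delta$. Hence $\rho(G^v+\delta)\ge N_v(\eta)-\ell>0$. Similarly $\rho(G^v-\delta)<0$. So Lemma 5 applies to $G^v$ for every $\delta>0$.

Let $\Delta_b\in\mathcal G$ be the lift of a diagonal matrix such that $\Delta_b(0)=0$ and $\Delta_b'(0)=e^b$. For $w,h\in C$ and $b\in\mathbb R$, define a cocycle by
$$\Phi^{w,h,b}_x(\theta)=h(fx)+\Delta_b\big(G_x^w(\theta)-G_x^w(h(x))\big).$$
It has the invariant graph $h$, with exponent $\lambda(w,h)+b$, where
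$$\lambda(w,h)=\int\log (G^w_x)'(h(x))\,d\mu .$$
If $d(G^w,G^v)\le\delta$ and $h$ is $\delta$-invariant for $G^v$, then
$$d(\Phi^{w,h,b},G^v)\le3\delta+d(\Delta_b,\mathrm{id}).\tag{5}$$

So, for small $\delta$ and $|b|$, the function $\Pi(\Phi^{w,h,b})$ is defined and close to $v$, uniformly in such $w$ and $h$. By (3), it belongs to $O$ unless $\lambda(w,h)+b=0$. Letting $b\to0$ gives $\Pi(\Phi^{w,h,0})\in\overline O$. Now take $w=v$ and $h=R_\delta0$, and let $\delta\to0$. We obtain $v\in\overline O$.

**Step 3. Joining nearby points.**

Fix $0<\varepsilon<\|v\|$, and then take $\delta$ small. Let $w_0,w_1\in O$ be so close to $v$ that $w_t=(1-t)w_0+tw_1$ satisfies $d(G^{w_t},G^v)\le\delta$ for $0\le t\le1$.

For $i=0,1$, let $h_i$ be an invariant graph of $G^{w_i}$ with negative exponent. Both are $\delta$-invariant for $G^v$. Put
$$h_t=R_\delta\big((1-t)h_0+th_1\big),\qquad\lambda_t=\lambda(w_t,h_t).$$
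The notation is consistent at $t=0,1$ because $R_\delta$ is a retraction. Moreover, $\Phi^{w_i,h_i,0}=G^{w_i}$ for $i=0,1$.

*First suppose that $L(G^v)=0$.* We have $|\lambda_t|=2L(\Phi^{w_t,h_t,0})$. By (5) and upper semicontinuity, this is uniformly as small as we wish when $\delta$ is small. The same is then true of
$$b_t=(1-t)\lambda_0+t\lambda_1-\lambda_t .$$
Since $b_0=b_1=0$ and $\lambda_t+b_t<0$, the path $\Pi(\Phi^{w_t,h_t,b_t})$ joins $w_0$ to $w_1$ in $O\cap B(v,\varepsilon)$. This proves the proposition whenever $L(G^v)=0$.

*Now consider the general case.* For small $\delta$, the path $u_t=\Pi(\Phi^{w_t,h_t,0})$ joins $w_0$ to $w_1$ in $\overline O\cap B(v,\varepsilon)$. In particular $u_t\not\equiv0$.

If the gap of $u_t$ with label $\ell$ is open, then $u_t$ is tame by Step 1. Otherwise $N_{u_t}^{-1}(\ell)=\{0\}$ and $u_t\notin O$. Then $\lambda_t=0$, so $L(G^{u_t})=0$, and $u_t$ is tame by the case just proved.

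Thus every $u_t$ is tame for $O$. Lemma 1, with a small tolerance, gives a path from $w_0$ to $w_1$ in $O\cap B(v,\varepsilon)$. ∎

## 5. Moving two energies in opposite directions

**Proposition 7.** *There is an open set $\mathcal R\subset C$ with the following properties.*

* **(a)** *$\mathcal R$ contains no constant function. If $v\in\mathcal R$ and $\operatorname{ev}(w-v)\in\mathbb R\mathbf 1$, then $w\in\mathcal R$.*
* **(b)** *Every point of $C$ is tame for $\mathcal R$.*
* **(c)** *Let $v\in\mathcal R$ and $E\ne E'$. There are $w$ arbitrarily close to $v$ such that, for some $\eta=\eta(w)>0$,*
$$N_w(E)\ge N_v(E+\eta),\qquad N_w(E')\le N_v(E'-\eta).$$

*Proof.* **A dimension count.** Put $p_n=p(f^nx_0)$. For $y\in\mathbb R^{32}$ and $E\in\mathbb R$, define row vectors $\xi_n\in\mathbb R^2$ by
$$\xi_1=(1,0),\qquad p_0\xi_0=(0,1),\qquad p_n\xi_{n+1}+p_{n-1}\xi_{n-1}=(E-y_n)\xi_n .$$
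Any two consecutive vectors form a basis, and $\xi_n$ depends only on $E,y_1,\dots,y_{n-1}$. Define $\xi_n'$ in the same way using $E'$.

Let $\widetilde Y\subset\mathbb R^8\times\mathbb R^{32}$ be the set of tuples $(E,E',Q,Q',y)$ such that $E\ne E'$, the symmetric bilinear forms $Q,Q'$ on $\mathbb R^2$ are not both zero, and
$$Q(\xi_n,\xi_n)=Q'(\xi_n',\xi_n')\qquad(1\le n\le32).\tag{6}$$
This set is semialgebraic. We claim that $\dim\widetilde Y\le30$. We use the standard facts that images under semialgebraic maps and closures are semialgebraic of no larger dimension, and that injective semialgebraic maps preserve dimension [BCR, §§2.2, 2.8].

Let $P_n$ be the common value in (6). Put $c=E'-E$, $a_n=E-y_n$, and
$$q_n=p_nQ(\xi_n,\xi_{n+1}),\qquad q_n'=p_nQ'(\xi'_n,\xi'_{n+1}),\qquad r_n=q_n'-q_n .$$
For $2\le n\le31$, the recurrences give
$$q_n=a_nP_n-q_{n-1},\qquad q'_n=(a_n+c)P_n-q'_{n-1},$$
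and
$$a_n^2P_n-2a_nq_{n-1}=p_n^2P_{n+1}-p_{n-1}^2P_{n-1}=(a_n+c)^2P_n-2(a_n+c)q'_{n-1}.$$
Consequently
$$r_n=cP_n-r_{n-1},\qquad2a_nr_n=c\,(2q'_{n-1}-cP_n).\tag{7}$$
By the first identity, $r_n$ is determined by $E,E',Q,Q',y_1,\dots,y_{n-1}$. If $r_n\ne0$, the second identity determines $y_n$ from the same data.

Suppose that $r_n=r_{n+1}=r_{n+2}=0$ for some $2\le n\le29$. The first identity in (7) gives $P_{n+1}=P_{n+2}=0$. The second, at index $n+2$, gives $q'_{n+1}=0$, and hence $q_{n+1}=0$. So $Q$ vanishes on the basis $\xi_{n+1},\xi_{n+2}$, and $Q'$ vanishes on the basis $\xi'_{n+1},\xi'_{n+2}$. This is excluded.

Thus the set $J=\{n\in[2,31]:r_n\ne0\}$ has at least 10 elements. Partition $\widetilde Y$ into finitely many semialgebraic pieces according to $J$. On each piece, the map that forgets $(y_n)_{n\in J}$ is injective. Hence $\dim\widetilde Y\le8+32-10=30$.

Let $Y\subset\mathbb R^{32}$ be the union of $\mathbb R\mathbf 1$ and the closure of the projection of $\widetilde Y$. It is closed and semialgebraic, and has dimension at most 30. It is invariant under translation by $\mathbb R\mathbf 1$, since $E$, $E'$ and $y$ can be shifted together. Define
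$$\mathcal R=\{v\in C:\operatorname{ev}(v)\notin Y\}.$$
This set is open and satisfies (a).

**Proof of (b).** The map $\operatorname{ev}$ is continuous, linear and onto, hence open. So $\mathcal R$ is dense.

Let $w_0,w_1\in\mathcal R$ lie in an open ball. The union of all lines through $\operatorname{ev}(w_i)$ that meet $Y$ is semialgebraic of dimension at most 31. So the ball contains a function $w$ such that $\operatorname{ev}(w)$ avoids both unions. The segments from $w_0$ to $w$ and from $w$ to $w_1$ lie in $\mathcal R$ and in the ball.

**Proof of (c).** Let $y=\operatorname{ev}(v)$. The linear map
$$b\mapsto\Big(\sum_{n=1}^{32} b_n\xi_n^{T}\xi_n,\ \sum_{n=1}^{32} b_n(\xi_n')^{T}\xi_n'\Big)$$
from $\mathbb R^{32}$ to pairs of symmetric matrices is onto. Otherwise a nonzero functional annihilating its range would give a solution of (6). Choose $b$ whose image is $(\mathrm{Id},-\mathrm{Id})$.

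On the sites $1,\dots,32$ of the orbit of $x_0$, replace $y$ by $y-tb$. Let $u_n$ be the solution at energy $E$ with a fixed unit initial vector $z_1$, where $z_n=(u_n,p_{n-1}u_{n-1})^T$. At $t=0$ we have $u_n=\xi_nz_1$. Differentiating the transfer relation in $t$ gives
$$\det(\dot z_{n+1},z_{n+1})=\det(\dot z_n,z_n)+b_nu_n^2 .$$
So, at $t=0$, the projective coordinate of $z_{33}$ has derivative
$$\frac{\det(\dot z_{33},z_{33})}{\pi|z_{33}|^2}=\frac{\sum b_nu_n^2}{\pi|z_{33}|^2}=\frac1{\pi|z_{33}|^2}>0 .$$
At energy $E'$ the corresponding derivative is negative.

By continuity, there are $c_0,t_0>0$ and a compact neighbourhood $K$ of $x_0$ with the following property. For $x\in K$ and $0\le t\le t_0$, subtracting $tb$ from the potential at $fx,\dots,f^{32}x$ raises the lifted 32-step map at $E$ by at least $c_0t$, and lowers the one at $E'$ by at least $c_0t$. We may assume that $fK,\dots,f^{32}K$ are disjoint.

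Take a continuous $\chi:X\to[0,1]$, supported in $K$ and equal to $1$ on a neighbourhood $K'$ of $x_0$. Fix a small $t\in(0,t_0]$ and put
$$w=v-t\sum_{n=1}^{32}b_n\,\chi\circ f^{-n}.$$

Let $0=j_0<j_1<\cdots$ be the visit times of $x_0$ to $K'$. By minimality their differences are bounded. The block of sites $j_i+1,\dots,j_{i+1}$ begins with 32 sites on which $tb$ is subtracted. Every other change in the block subtracts some $t'b$, with $0\le t'\le t$, on a complete run of 32 sites. These runs are disjoint.

The one-step maps are increasing, with derivatives bounded away from zero. Hence the lifted block map for $(w,E)$ exceeds the one for $(v,E)$ by a positive constant independent of $i$ and of the initial angle. Since the blocks have bounded length, it also exceeds the block map for $(v,E+\eta)$, for some $\eta>0$ independent of $i$.

Composing the blocks and using (F3) gives $N_w(E)\ge N_v(E+\eta)$. The argument at $E'$ is the same with the inequalities reversed. ∎

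## 6. Opening one gap without opening unwanted gaps

From now on $S\subset\mathcal K$ is a set on which $\tau$ is injective. The words *unwanted* and *clearing* refer to this $S$. Let
$$\mathcal R_S=\{v\in\mathcal R:D_S(v)=0\}.$$
This set is invariant under adding constants.

For $\kappa\in S$, let $\mathcal O_\kappa\subset\mathcal P$ be the set of clearing paths with values in $O_\kappa$.

**Lemma 8.** *Let $\kappa\in S$ and $\ell=\tau(\kappa)$. Let $v\in\mathcal R_S$ satisfy $m_\ell(v)=0$. Then the constant path at $v$, as a point of $\mathcal P$, is tame for $\mathcal O_\kappa$.*

*Proof.* If the gap of $v$ with label $\ell$ is open, its class lies in $S$ and therefore equals $\kappa$. Then $v$ belongs to the open set $O_\kappa$. Otherwise $N_v^{-1}(\ell)=\{0\}$, and Proposition 4 applies. In both cases $v$ is tame for $O_\kappa$.

Fix $\delta>0$ and put $U=O_\kappa\cap B(v,\delta)$.

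**Claim.** *For every $E\in\mathbb R$, at least one of the following holds:*

* *(α) there are $w,w'\in U$ with $N_w(E)\ne N_{w'}(E)$;*
* *(β) there is $w\in U$ such that $E\notin\Sigma_w$ and $E$ is not unwanted for $w$.*

Suppose that (α) fails. Then $N_w(E)$ has a constant value $\ell'$ on $\overline U$, which contains $v$. Since $U$ is open, each $w\in U$ satisfies $N_w(E+c)=N_{w-c}(E)=\ell'$ for small $|c|$. Hence
$$E\notin\Sigma_w\quad\text{for every }w\in U.\tag{8}$$

Alternative (β) now follows in each of three cases.

* If $\ell'\in\{0,1\}$, then $E$ is in no gap of $\Sigma_w$.
* If $\ell'=\ell$, then $E$ lies in the gap of class $\kappa$.
* If $\ell'\in\Lambda(v)$, the gap of $v$ with that label has its class in $S$. By (2), the same holds for $w\in U$ close to $v$.

In the remaining case, $\ell'\in(0,1)\setminus\{\ell\}$ and $N_v^{-1}(\ell')=\{E\}$. We show that this is impossible. In this case $E\ne0$ and $E\in\Sigma_v$. By (8), $v\notin O_\kappa$, so $N_v^{-1}(\ell)=\{0\}$. Proposition 7(c), with $E'=0$, gives $w$ arbitrarily close to $v$ such that
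$$N_w(E)>\ell',\qquad N_w(0)<\ell .$$
Thus $N_w^{-1}(\ell)=[a,b]$ with $0<a\le b\le\|w-v\|$.

This gap of $w$ might be open with a class other than $\kappa$, so we close it. Apply Proposition 3 to the constant path $w$, with $\mathcal K\setminus\tau^{-1}(\ell)$ in place of $S$ and with tolerance $a/2$. We obtain $w_1\in C$ and a number $e$ such that
$$\|w_1-w\|\le\frac{b-a}2+\frac a2=\frac b2,\qquad N_{w_1}^{-1}(\ell)=\{e\}.$$
By (1), $N_{w_1}(b/2)\le N_w(b)=\ell$, so $e\ge b/2$. Also $e\le\|w_1-v\|$. Therefore $w_2=w_1-e$ satisfies
$$w_2\le w,\qquad N_{w_2}^{-1}(\ell)=\{0\},\qquad\|w_2-v\|\le3\|w-v\| .$$

If $w$ is close enough to $v$, then $w_2\in B(v,\delta)$ and $w_2\not\equiv0$. Proposition 4 then gives $w_2\in\overline U$, so $N_{w_2}(E)=\ell'$. But $w_2\le w$ gives $N_{w_2}(E)\ge N_w(E)>\ell'$. This contradiction proves the claim.

**Existence of short clearing paths.** For fixed witnesses $w,w'$, conditions (α) and (β) are open in $E$. Any single $w\in U$ witnesses (β) for all large $|E|$. By compactness, some finite subset of $U$ contains witnesses for every $E$.

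Every path through this finite set is clearing. Indeed, if $E$ were unwanted along the whole path, then $N_w(E)$ would be constant along it, and neither (α) nor (β) could be witnessed on the path.

Since $v$ is tame for $O_\kappa$ and $\delta$ was arbitrary, such paths exist in $O_\kappa\cap B(v,\varepsilon)$ for every $\varepsilon>0$. So the constant path at $v$ lies in the closure of $\mathcal O_\kappa$.

**Joining two clearing paths.** Given $\varepsilon$, choose $\delta\le\varepsilon$ as in the tameness of $v$ for $O_\kappa$. Let $V_0,V_1\in\mathcal O_\kappa$ take values in $B(v,\delta)$. Join $V_0(1)$ to $V_1(0)$ in $O_\kappa\cap B(v,\varepsilon)$. Concatenating $V_0$, this connecting path, and $V_1$ gives a path $W:[0,3]\to O_\kappa\cap B(v,\varepsilon)$.

Consider the restrictions $W|_{[0,\beta]}$ as $\beta$ goes from 1 to 3, followed by the restrictions $W|_{[\alpha,3]}$ as $\alpha$ goes from 0 to 2. Reparametrize each affinely by $[0,1]$. Each restriction contains $V_0$ or $V_1$ as a subpath, so it is clearing. This joins $V_0$ to $V_1$ in $\mathcal O_\kappa$, within distance $\varepsilon$ of the constant path. ∎

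**Proposition 9.** *Let $\kappa\in S$, let $\gamma:I\to\mathcal R_S$ be a path, and let $\varepsilon$ be a tolerance. There is a path $\gamma':I\to\mathcal R_S$ such that $\kappa\in\Gamma(\gamma'(t))$ and $\|\gamma'(t)-\gamma(t)\|<\varepsilon(t)$ for all $t$.*

*Proof.* Decrease $\varepsilon$ so that $B(\gamma(t),\varepsilon(t))\subset\mathcal R$. Subtracting the continuous scalar function $m_{\tau(\kappa)}(\gamma(t))$, and adding it back at the end, we may assume that it vanishes.

By Lemma 8, we can apply Lemma 1 in the metric space $\mathcal P$. We obtain a path $t\mapsto V_t\in\mathcal O_\kappa$ with
$$\max_\sigma\|V_t(\sigma)-\gamma(t)\|<\varepsilon(t)/2 .$$
The function
$$\eta(t)=\tfrac18\min\big(\varepsilon(t),\operatorname{dist}(0,\Sigma_{V_t})\big)$$
is continuous and positive. Lemma 2 gives a path $\gamma_1:I\to O_\kappa$ such that, pointwise in $t$,
$$\|\gamma_1-\gamma\|<\varepsilon/2,\qquad\operatorname{dist}(0,\Sigma_{\gamma_1})\ge7\eta,\qquad D_S(\gamma_1)\le2\eta .$$

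Proposition 3, with tolerance $\eta$, gives a path $\gamma'$ with $D_S(\gamma')=0$ and $\|\gamma'-\gamma_1\|<3\eta$. By (2), $\gamma'$ stays in $O_\kappa$. Finally, $\|\gamma'-\gamma\|<\varepsilon$, so $\gamma'$ stays in $\mathcal R$. ∎

### Proof of Theorem B

All inequalities below are pointwise in $t$.

By Proposition 7(b) and Lemma 1, we can move $\gamma$ into $\mathcal R$ by less than $\varepsilon/8$. Apply Proposition 3 to the resulting path, with tolerance $\varepsilon/4$. By Proposition 7(a), the new path stays in $\mathcal R$. Since $D_S$ is 1-Lipschitz, we obtain
$$\gamma_0:I\to\mathcal R_S,\qquad\|\gamma_0-\gamma\|<D_S(\gamma)+\varepsilon/2 .$$

Enumerate the countable set $S$ as $\kappa_1,\kappa_2,\dots$. Using Proposition 9, choose inductively paths $\gamma_j:I\to\mathcal R_S$ such that $\kappa_j\in\Gamma(\gamma_j(t))$ for all $t$, and
$$\|\gamma_j-\gamma_{j-1}\|<2^{-j-1}\min(\varepsilon,g_1,\dots,g_{j-1}).$$
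Here $g_i(t)$ is half the length of the gap of class $\kappa_i$ of $\gamma_i(t)$. It is a positive continuous function of $t$.

Let $\gamma'$ be the locally uniform limit of the $\gamma_j$, or the last path if $S$ is finite. Then $\gamma'$ is continuous, and $\|\gamma'-\gamma\|<D_S(\gamma)+\varepsilon$.

By continuity, $D_S(\gamma')=0$, so $\Gamma(\gamma'(t))\subset S$. For each $j$ we have $\|\gamma'-\gamma_j\|<g_j$, so $\kappa_j\in\Gamma(\gamma'(t))$ by (2). Hence $\Gamma(\gamma'(t))=S$ for every $t\in I$. This proves Theorem B, and with it Theorem A. ∎
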